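\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\PN}{\mathcal P_N}
\newcommand{\VN}{\mathbb V_N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
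\newcommand{\nn}{\mathbf n}
\newcommand{\mm}{\mathbf m}
\newcommand{\ee}{\mathbf e}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\zz}{\mathbf z}
\newcommand{\yy}{\mathbf y}
\newcommand{\sg}{\boldsymbol\sigma}
\newcommand{\ow}{\overline\omega}
\newcommand{\uw}{\underline\omega}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{Convergence for all Kraichnan exponents and sharp rates for a fully discrete approximation of the stochastic 2D Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We analyse the spectral scheme of Chaudhary, Koley and Prohl for the Euler equations on $\T^2$ with Kraichnan transport noise of exponent $\alpha$. For $H^{-1}$ vorticity we prove subsequential convergence to a weak martingale solution for every $\alpha\in(0,1)$, with no CFL condition, whenever the noise cutoff $K$ is at least the spatial cutoff $N$. This last requirement disappears for $L^2$ vorticity, and it disappears for all data if the It\^o correction is not truncated. For vorticity in the critical space $L^{1/(1-\alpha)}$, and for generic $H^{-1}$ vorticity, the whole sequence converges in mean square. With the untruncated correction and time step $\tau$, the error in the energy norm is bounded above and below by multiples of $N^{-1}+K^{-1}+\tau^{1/(2+2\alpha)}$, for every nonzero bounded datum. We also find the exact order for the original scheme when $K\ge N$ and $\alpha\ne1/2$.
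\end{abstract}

\section{Introduction}

The 2D incompressible Euler equations are well posed for bounded vorticity \cite{Yu}. Their numerical approximation for rougher vorticity relies on compactness and on additional structure of the data; see \cite{LM}. Transport by the random field of Kraichnan \cite{Kr} changes this situation. The equations become
\begin{equation}\label{eq:strat}
\mathrm d\omega+\uu\cdot\nabla\omega\dd t+\sum_{k\in\cI}\sg_k\cdot\nabla\omega\circ\mathrm dW_k=0,
\qquad \uu=\nabla^\perp(-\Delta)^{-1}\omega ,
\end{equation}
where the noise has spatial regularity $\alpha\in(0,1)$.

On $\R^2$, Coghi and Maurelli \cite{CM} found that this noise is coercive in the $H^{-1}$ balance. They deduced existence for $H^{-1}$ vorticity and uniqueness for certain $L^p$ vorticities. Uniqueness was extended by Jiao and Luo \cite{JL}, and then by Bagnara and Galeati \cite{BG} to all $\alpha\in(0,1)$ and $p\ge1/(1-\alpha)$. The optimal gain of regularity was identified in \cite{GGM,DGP} for passive scalars and by Galeati, Luongo and Pappalettera \cite{GLP} for active ones. On the torus, passive scalars were treated by Rowan \cite{Ro}, and \eqref{eq:strat} with $L^2$ data and $\alpha<1/2$ by Luo and Tang \cite{LT}.

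Much less is known about discretizations. Mean-square rates are available for the viscous equations with transport noise \cite{BMPW}, and convergent difference schemes for linear transport equations \cite{FKP}. For \eqref{eq:strat}, the only result known to us is due to Chaudhary, Koley and Prohl \cite{CKP}. Their scheme has a Fourier cutoff $N$, a noise cutoff $K$ and a time step $\tau$. For $\omega_0\in H^{-1}(\T^2)$ they show that a subsequence converges to a weak martingale solution, under the hypotheses
\begin{equation}\label{eq:CKP}
\alpha<\tfrac12,\qquad \sup\tau N^2<\infty,\qquad K\ge\sqrt2\,\gamma N\ \text{ for some }\gamma>1+\sqrt2 .
\end{equation}

\subsection{Aims and contributions of this work}

We study the same scheme, but let the coefficient $\nu$ of its It\^o correction be any number between the truncated value $c_K$, used in \cite{CKP}, and the exact value $c_\infty$.

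The first contribution is Theorem~\ref{thm:conv}. It gives subsequential convergence to a weak martingale solution for \emph{every} $\alpha\in(0,1)$ and with \emph{no} CFL condition. The third hypothesis in \eqref{eq:CKP} is weakened to $K\ge N$. If $\nu=c_\infty$, or if $\omega_0\in L^2$, no relation at all between $N$, $K$ and $\tau$ is needed.

The second contribution is strong convergence on the given probability space, with its exact order. With $\ow$ the piecewise constant interpolant of the iterates $\omega^n$, put
\begin{equation}\label{eq:Err}
\Err^2:=\E\max_n\|\omega(t_n)-\omega^n\|_{H^{-1}}^2+\E\int_0^T\|\omega-\ow\|_{H^{-\alpha}}^2\dd t .
\end{equation}
Theorem~\ref{thm:rate} bounds $\Err$ for all $\omega_0\in L^{1/(1-\alpha)}$, which is the whole range of $L^p$ data where uniqueness is known on $\R^2$. As a consequence, the whole sequence converges for a residual set of $H^{-1}$ data (Corollary~\ref{cor:generic}). Theorem~\ref{thm:sharp} shows that for every nonzero bounded $\omega_0$,
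\begin{align*}
\Err&\asymp N^{-1}+K^{-1}+\tau^{1/(2+2\alpha)}&&\text{if }\nu=c_\infty,\\
\Err&\asymp N^{-1}+K^{-2\alpha}+\tau^{1/(2+2\alpha)}&&\text{if }\nu=c_K,\ K\ge N,\ \alpha\ne\tfrac12 .
\end{align*}
In particular, the order $1/2$ in time is never attained, even for smooth data.

The main new tool is a coercivity estimate for one full time step (Theorem~\ref{thm:coer}). It keeps the numerical dissipation of the scheme, which dominates the dissipation of the noise above the frequency $\tau^{-1/(2+2\alpha)}$. The two together control the mixed-time convection term for all $\alpha<1$.

Several ideas are borrowed. The cancellation \eqref{eq:cancel}, the comparison of lattice sums with an integral, and the equation-based interpolant come from \cite{CKP}. Writing the nonlinearity in the symmetric form \eqref{eq:sym} to pass $\alpha=1/2$ is the idea of \cite{BG}. Lemmas~\ref{lem:exact} and~\ref{lem:tail} are torus counterparts of the endpoint regularity and sharpness results of \cite{DGP,GLP}. We also use the commutator identity of \cite{CET}, and a Baire argument modelled on the deterministic one in \cite{Ga}.

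Three points remain open. We do not prove convergence of the original scheme for $\omega_0\notin L^2$ when $K$ is smaller than both $N$ and a fixed multiple of $\tau^{-1/(2+2\alpha)}$. Coercivity can actually fail in that regime (Remark~\ref{rem:fail}). We do not prove that the limit is unique for every $H^{-1}$ datum. Finally, for $\alpha=1/2$ and $\nu\neq c_\infty$ our upper bound contains a logarithm, and we do not match it from below.

Sections~\ref{sec:setup} and~\ref{sec:scheme} introduce the noise and the scheme. Sections~\ref{sec:coer} and~\ref{sec:energy} contain the coercivity and energy estimates. Convergence is proved in Section~\ref{sec:conv}, the error bound in Section~\ref{sec:rate}, and its sharpness in Section~\ref{sec:sharp}.

\section{Mathematical setup}\label{sec:setup}

Let $\T^2=(\R/2\pi\Z)^2$ carry the normalized Lebesgue measure, and fix $0<\alpha<1$ and $T>0$. For $\mm\in\Z_0^2:=\Z^2\setminus\{0\}$ let $q(\mm)=(1+|\mm|^2)^{-1-\alpha}$, $\ee_\mm=\mm^\perp/|\mm|$, and
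\[
\sg_{\mm,c}=\sqrt{2q(\mm)}\,\ee_\mm\cos(\mm\cdot\mathbf x),\qquad
\sg_{\mm,s}=\sqrt{2q(\mm)}\,\ee_\mm\sin(\mm\cdot\mathbf x).
\]
The $W_k$, $k\in\cI:=\Z_0^2\times\{c,s\}$, are independent real Brownian motions. Put
\[
\cM_K=\{\mm\in\Z_0^2:|\mm|_\infty\le K\},\quad \cI^K=\cM_K\times\{c,s\},\quad
c_K=\sum_{\cM_K}q,\quad c_\infty=\sum_{\Z_0^2}q .
\]
Then $c_\infty-c_K\asymp K^{-2\alpha}$. Until Section~\ref{sec:rate}, constants $c,C>0$ depend only on $\alpha$ and $T$ unless stated otherwise.

\subsection{Functional setting}

All vorticities are real and have mean zero. For a weight $w$ on $\Z^2_0$ let $(f,g)_w=\sum w(\nn)\hat f_\nn\overline{\hat g_\nn}$ and $\|f\|_w^2=(f,f)_w$. For $w=|\nn|^{2s}$ we write $(\cdot,\cdot)_s$ and $\|\cdot\|_s$; this is the norm of $H^s$. For $\mu\ge0$ define
\[
w_\mu(\nn)=\frac1{\mu^2+|\nn|^2},\qquad
d_\mu(\nn)=\frac{|\nn|^2}{(\mu^2+|\nn|^2)^{1+\alpha}}\le|\nn|^{-2\alpha},\qquad
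\cD_\mu(f)=\|f\|_{d_\mu}^2 .
\]
Let $\nabla^\perp=(\partial_2,-\partial_1)$ and $\cU f=\nabla^\perp(-\Delta)^{-1}f$. For smooth $f,g$ and a smooth divergence-free field $\vv$, integration by parts gives
\begin{gather}
\langle\cU f\cdot\nabla g,(-\Delta)^{-1}f\rangle=0,\label{eq:cancel}\\
\langle\vv\cdot\nabla f,\phi\rangle=-\int\nabla\vv:\nabla\phi\otimes\nabla\phi,\qquad\phi=(\mu^2-\Delta)^{-1}f .\label{eq:sym}
\end{gather}
For $f\in H^{-1}$ we define $B(f)=\operatorname{curl}\operatorname{div}(\cU f\otimes\cU f)$. This equals $\cU f\cdot\nabla f$ for smooth $f$, and
\begin{equation}\label{eq:B}
\|B(f)-B(g)\|_{-4}\le C\|f-g\|_{-1}(\|f\|_{-1}+\|g\|_{-1}).
\end{equation}
The It\^o form of \eqref{eq:strat} is
\begin{equation}\label{eq:ito}
\mathrm d\omega+B(\omega)\dd t+\sum_{k\in\cI}\sg_k\cdot\nabla\omega\dd W_k=\frac{c_\infty}2\Delta\omega\dd t .
\end{equation}

\subsection{The noise in Fourier variables}

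The Fourier coefficients of $\sg_{\mm,c}\cdot\nabla f$ and $\sg_{\mm,s}\cdot\nabla f$ at $\mathbf r$ are
\[
i\sqrt{q(\mm)/2}\,(\ee_\mm\cdot\mathbf r)(\hat f_{\mathbf r-\mm}+\hat f_{\mathbf r+\mm}),\qquad
\sqrt{q(\mm)/2}\,(\ee_\mm\cdot\mathbf r)(\hat f_{\mathbf r-\mm}-\hat f_{\mathbf r+\mm}).
\]
Let $S\subset\Z^2_0$ be invariant under quarter turns, and put $\Gamma(\nn,\mm)=2q(\mm)|\ee_\mm\cdot\nn|^2$. The mixed products cancel between the cosine and sine modes, so
\begin{equation}\label{eq:Q}
\sum_{k\in S\times\{c,s\}}(\sg_k\cdot\nabla f,\sg_k\cdot\nabla g)_w=(f,g)_{Q_Sw},\qquad
Q_Sw(\nn)=\sum_{\mm\in S}\Gamma(\nn,\mm)w(\nn+\mm).
\end{equation}
Terms with $\nn+\mm=0$ are understood to vanish, and $Q:=Q_{\Z^2_0}$. By symmetry, and because $\ee_\mm\cdot\nn=\ee_\mm\cdot(\nn+\mm)$,
\begin{equation}\label{eq:Gamma}
\sum_{\mm\in S}\Gamma(\nn,\mm)=|\nn|^2\sum_Sq,\qquad \Gamma(\nn,\mm)\le2q(\mm)|\nn+\mm|^2 .
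\end{equation}
Consequently
\begin{equation}\label{eq:Qbounds}
Q_Sw_0\le2\sum_Sq,\qquad Q(w_0^2)\le Cw_0 .
\end{equation}
In the second bound, the terms with $|\nn+\mm|\ge|\nn|/2$ contribute at most $8c_\infty|\nn|^{-2}$, and the others at most $C|\nn|^{-2-2\alpha}\log(2+|\nn|)$.

\section{Fully discrete spectral scheme on $\T^2$}\label{sec:scheme}

Let $\PN$ be the projection onto the space $\VN$ spanned by the modes $0<|\nn|_\infty\le N$. Let $\tau=T/J\le1$ with $J\in\mathbb N$, let $t_n=n\tau$, and write $\E_n=\E[\,\cdot\mid\mathcal F_{t_n}]$. Fix $\nu\in[c_K,c_\infty]$ and put
\[
h=\frac{\nu\tau}2\asymp\tau,\qquad A=1-h\Delta,\qquad
\Xi_n(f)=\sum_{k\in\cI^K}\PN(\sg_k\cdot\nabla f)\,\bigl(W_k(t_{n+1})-W_k(t_n)\bigr).
\]
The scheme starts from $\omega^0=\PN\omega_0$ and reads
\begin{equation}\label{eq:scheme}
\boxed{A\omega^{n+1}+\tau\PN(\uu^{n+1}\cdot\nabla\omega^n)=\omega^n-\Xi_n(\omega^n),\qquad\uu^{n+1}=\cU\omega^{n+1}.}
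\end{equation}
For $\nu=c_K$ it is exactly the scheme of \cite{CKP}. On $(t_n,t_{n+1}]$ we set $\uw=\omega^n$ and $\ow=\omega^{n+1}$.

We use the dual pair of norms
\[
|f|_A^2=(Af,f)_{-1},\qquad|f|_*^2=(A^{-1}f,f)_{-1},\qquad |f|_*\le\|f\|_{-1}\le|f|_A .
\]
The inner product $(\cdot,\cdot)_*$ has the weight
\[
w_*(\nn)=\frac1{|\nn|^2(1+h|\nn|^2)}=w_0(\nn)-w_{h^{-1/2}}(\nn).
\]
Equation \eqref{eq:scheme} is linear in $\omega^{n+1}$, and \eqref{eq:cancel} gives $|\omega^{n+1}|_A\le|\omega^n-\Xi_n(\omega^n)|_*$. So it has a unique solution, which is adapted and has moments of all orders.

The cutoff frequency of the time step, the effective resolution and the dissipation are
\[
\kappa=\tau^{-1/(2+2\alpha)},\qquad\lambda=\min(N,K,\kappa),\qquad
\cN(f)=\sum_\nn\bigl(|\nn|^{-2\alpha}+\min(1,\tau|\nn|^2)\bigr)|\hat f_\nn|^2 .
\]
Since $\tau\kappa^2=\kappa^{-2\alpha}$, splitting the sum at $|\nn|=\kappa$ gives
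\begin{equation}\label{eq:N}
\kappa^{-2\alpha}\|f\|_0^2\le\cN(f)\le2\|f\|_0^2 .
\end{equation}

\begin{definition}[Admissible parameters]
The parameters $(N,K,\tau,\nu)$ are \emph{admissible} if
\[
\textup{(A)}\quad K\ge N\qquad\text{or}\qquad\textup{(B)}\quad c_\infty-\nu\le\delta_0\kappa^{-2\alpha},
\]
where $\delta_0=\delta_0(\alpha)>0$ is fixed in the proof of Theorem~\ref{thm:coer}.
\end{definition}

Condition (B) always holds for $\nu=c_\infty$. For $\nu=c_K$ it holds when $K\ge C\kappa$.

\section{Coercivity estimate}\label{sec:coer}

\subsection{Lattice estimates}

\begin{lemma}[Sums over discs]\label{lem:disc}
For $\mu\ge0$, $\nn\in\Z^2_0$ and $0<r\le\infty$ put $R=(\mu^2+|\nn|^2)^{1/2}$ and
\[
S_\mu(\nn,r)=\sum_{0<|\mm|\le r}\Gamma(\nn,\mm)\bigl(w_\mu(\nn)-w_\mu(\nn+\mm)\bigr).
\]
Then $|S_\mu(\nn,r)|\le Cd_\mu(\nn)$. Moreover, as $R\to\infty$, uniformly in $\mu,\nn,r$,
\[
S_\mu(\nn,r)\ge\bigl(j(r/R)-o(1)\bigr)d_\mu(\nn),\qquad
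j(\varrho):=2\pi\int_1^{\max(1,\varrho)}s^{-1-2\alpha}(1-s^{-2})\dd s\ge0 .
\]
\end{lemma}

\begin{proof}
Let $\mathbf a=\nn/R$, $\ee=\nn/|\nn|$, $V(\yy)=(1-|\mathbf a|^2+|\yy|^2)^{-1}$ and
\[
H(\zz)=|\ee_\zz\cdot\ee|^2\bigl(2-V(\mathbf a+\zz)-V(\mathbf a-\zz)\bigr).
\]
Pairing $\mm$ with $-\mm$ gives
\begin{equation}\label{eq:riemann}
\frac{S_\mu(\nn,r)}{d_\mu(\nn)}=R^{-2}\sum_{0<|\mm|\le r}\bigl(R^{-2}+|\mm/R|^2\bigr)^{-1-\alpha}H(\mm/R).
\end{equation}
Since $|\mathbf a\pm\zz|\ge|\mathbf a||\ee_\zz\cdot\ee|$, we have $|H|\le2$. Since $V(\mathbf a)=1$, Taylor's formula gives $|H(\zz)|\le C|\zz|^2$ for $|\zz|\le1/2$. Thus \eqref{eq:riemann} is the integral of a step function dominated by the integrable function $C|\zz|^{-2-2\alpha}\min(1,|\zz|^2)$. This proves the first claim.

For the second claim it suffices, by compactness, to consider sequences along which $R\to\infty$, $\mathbf a$ and $\ee$ converge, and $r/R\to\varrho\in[0,\infty]$. The step functions then converge almost everywhere, so \eqref{eq:riemann} tends to $\int_{|\zz|<\varrho}|\zz|^{-2-2\alpha}H\dd\zz$, with $H$ formed from the limiting parameters. On a circle $|\zz|=s\neq1$ we have
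\[
\frac1\pi\int_0^{2\pi}\frac{\sin^2\varphi\dd\varphi}{1+s^2\pm2|\mathbf a|s\cos\varphi}
=\frac2{1+s^2+\sqrt{(1+s^2)^2-4|\mathbf a|^2s^2}}\le\min(1,s^{-2}).
\]
Hence $\int_0^{2\pi}H\dd\varphi\ge2\pi(1-s^{-2})_+$, and the limit is at least $j(\varrho)$.
\end{proof}

Put $\ell_\mu(\nn):=S_\mu(\nn,\infty)=c_\infty|\nn|^2w_\mu(\nn)-Qw_\mu(\nn)$. Since $j(\infty)>0$, we obtain
\begin{equation}\label{eq:ell}
\ell_\mu\asymp d_\mu\quad\text{for large }\mu,\qquad\ell_0(\nn)\ge c|\nn|^{-2\alpha}-C|\nn|^{-2}.
\end{equation}

The next lemma uses the corners of the box $\cM_K$, together with the projection $\PN$, in place of scale separation.

\begin{lemma}[Sums over boxes]\label{lem:box}
Let $K\ge N$ and $0<|\nn|_\infty\le N$. Put $\iota(\mm)=0$ if $|\mm|>N$ and $|\nn+\mm|_\infty>N$, and $\iota(\mm)=1$ otherwise. Then
\[
G_0(\nn):=\sum_{\mm\in\cM_K}\iota(\mm)\Gamma(\nn,\mm)w_0(\nn+\mm)\le c_K-c|\nn|^{-2\alpha}+C|\nn|^{-2}.
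\]
\end{lemma}

\begin{proof}
As $G_0\le2c_\infty$, we may assume that $|\nn|$ is large. Let $r=\min(|\nn|,N)\ge|\nn|/\sqrt2$. The disc $|\mm|\le r$ contributes $S_0(\nn,r)\ge-o(1)|\nn|^{-2\alpha}$ to $c_K-G_0(\nn)$. Each remaining orbit $O=\{\pm\mm,\pm\mm^\perp\}$ contributes $2q(\mm)(2-\Sigma)$, where
\[
\Sigma=\sum_{\mm'\in O}\iota(\mm')\frac{|\ee_{\mm'}\cdot\nn|^2}{|\nn+\mm'|^2}.
\]
Let $s=|\mm|/|\nn|$, and let $\varphi$ be the angle between $\mm$ and $\nn$.

Suppose first that $|\nn|\le N$, so that $s>1$. Dropping $\iota$, we get $\Sigma\le F(\sin^2\varphi)+F(\cos^2\varphi)$ with the concave function $F(y)=2(1+s^2)y/((1-s^2)^2+4s^2y)$. Therefore
\[
\Sigma\le2F(1/2)=2\,\frac{1+s^2}{1+s^4}.
\]

Suppose next that $|\nn|>N$. Then $|\mm|>N$ and $s>2^{-1/2}$. The longer of the vectors $\nn\pm\mm$ has squared length at least $|\nn|^2+|\mm|^2>2N^2$, so $\iota$ removes it. The same holds for $\nn\pm\mm^\perp$. Since $\min(|\cos\varphi|,|\sin\varphi|)\le2^{-1/2}$,
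\[
\Sigma\le\frac{\sin^2\varphi}{\sin^2\varphi+(s-|\cos\varphi|)^2}+\frac{\cos^2\varphi}{\cos^2\varphi+(s-|\sin\varphi|)^2}\le1+\frac1{1+(s-2^{-1/2})^2}.
\]

In both cases $\Sigma\le2$, and $\Sigma\le2-c$ when $|\mm|\ge6r/5$. The latter condition holds on $[0.9r,r]^2\cap\Z^2\subset\cM_K$, where $q$ has total mass at least $c|\nn|^{-2\alpha}$. The lemma follows.
\end{proof}

\subsection{Coercivity of one time step}

By \eqref{eq:Q}, for $\mathcal F_{t_n}$-measurable $f\in\VN$,
\[
\E_n|\Xi_n(f)|_*^2=\tau\|f\|_G^2,\qquad G:=Q_{\cM_K}\bigl(\mathbf 1_{\{|\cdot|_\infty\le N\}}w_*\bigr).
\]
Since $w_*\le\min(w_0,w_0^2/h)$, the bounds \eqref{eq:Qbounds} give, for arbitrary parameters,
\begin{equation}\label{eq:G}
\tau G(\nn)\le C\min(\tau,|\nn|^{-2}).
\end{equation}

\begin{theorem}[Coercivity estimate]\label{thm:coer}
There are $c_0,C_0>0$, depending only on $\alpha$, such that for admissible parameters with $\lambda$ large enough and all $f\in\VN$,
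\begin{equation}\label{eq:coer}
|f|_*^2+\tau\|f\|_G^2+c_0\tau\cN(f)\le|f|_A^2+C_0\tau\|f\|_{-1}^2 .
\end{equation}
\end{theorem}

\begin{proof}
Put $x=h|\nn|^2$. The weight of $|f|_A^2-|f|_*^2$ is $\tau\nu\bigl(1-\frac{x}{2(1+x)}\bigr)$. Choose $M$ with $\sum_{0<|\mm|\le M}q\ge\frac78c_\infty$. For large $\lambda$ we have $N,K\ge M$ and $(1+\sqrt hM)^2\le7/6$. If $|\mm|\le M$, then $1+h|\nn+\mm|^2\le\frac76(1+x)$. So \eqref{eq:Gamma} gives
\[
\sum_{0<|\mm|\le M}\Gamma(\nn,\mm)\frac h{1+h|\nn+\mm|^2}\ge\frac34c_\infty\frac x{1+x}.
\]
In the sum defining $G$, use $w_*=w_0-w_{h^{-1/2}}$ for $|\mm|\le M$, and $w_*\le w_0$ otherwise. This yields $G\le G_1-\frac34c_\infty\frac x{1+x}$, where $G_1=G_0$ in case (A) and $G_1=Qw_0$ in case (B). Hence
\[
\nu\Bigl(1-\frac x{2(1+x)}\Bigr)-G(\nn)\ge\nu-G_1(\nn)+\frac{c_\infty}4\frac x{1+x}.
\]
Note that $x/(1+x)\asymp\min(1,\tau|\nn|^2)$. In case (A), Lemma~\ref{lem:box} completes the proof. In case (B), $\nu-G_1\ge\ell_0-\delta_0\kappa^{-2\alpha}$. We use \eqref{eq:ell}, and absorb the last term by \eqref{eq:N} after choosing $\delta_0$ small.
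\end{proof}

\begin{remark}[Failure for $K\ll N$]\label{rem:fail}
Let $\nu=c_K$, $\nn=(\lfloor N/2\rfloor,0)$, and let $K\to\infty$ with $K/N\to0$. If $\varphi_\mm$ is the polar angle of $\mm$, Taylor's formula gives
\[
Q_{\cM_K}w_0(\nn)-c_K=-|\nn|^{-2}\sum_{\cM_K}q(\mm)|\mm|^2\cos4\varphi_\mm+O(K^{4-2\alpha}|\nn|^{-4}).
\]
This equals $(a+o(1))K^{2-2\alpha}|\nn|^{-2}$, where $a=-\frac4{1-\alpha}\int_0^{\pi/4}(\cos\varphi)^{2\alpha-2}\cos4\varphi\dd\varphi>0$. So \eqref{eq:coer} is false if also $\tau N^4\to0$. Some condition on the parameters is therefore necessary for coercivity.
\end{remark}

\section{Uniform discrete energy estimates}\label{sec:energy}

One stability statement serves both for the energy estimate and for the error estimate.

\begin{proposition}[Discrete stability]\label{prop:stab}
Let the parameters be admissible and let $e^0\in\VN$ be deterministic. For $0\le n<J$ let $e^{n+1},r_n,f_n$ be square integrable, $\mathcal F_{t_{n+1}}$-measurable and $\VN$-valued, with $\E_nr_n=0$ and
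\begin{equation}\label{eq:abstract}
Ae^{n+1}=e^n-\Xi_n(e^n)+r_n+f_n .
\end{equation}
Put $Z_n=\tau\cN(e^n)+\kappa^{-2\alpha}\|e^n-e^{n-1}\|_{-1}^2$ for $n\ge1$. Suppose that, for some random variables $a_n\ge0$,
\begin{align}
(f_n,e^{n+1})_{-1}&\le\eta Z_{n+1}+L\tau\|e^{n+1}\|_{-1}^2+a_n&&(n\ge0),\label{eq:H1}\\
|\E_n(\Xi_n(e^n),r_n)_*|&\le\eta Z_n+a_n&&(n\ge1).\label{eq:H2}
\end{align}
If $\eta\le\eta_0(\alpha)$ and $\lambda\ge\lambda_0(\alpha,L)$, then
\[
\E\max_n\|e^n\|_{-1}^2+\sum_{n=1}^J\E Z_n\le C_L\cR,\qquad
\cR:=\|e^0\|_{-1}^2+\sum_{n<J}\E\bigl[a_n+\|r_n\|_{-1}^2\bigr].
\]
\end{proposition}

\begin{proof}
Write $\Xi_n=\Xi_n(e^n)$ and $Y_n=e^n-\Xi_n+r_n=Ae^{n+1}-f_n$.

\step{Step 1: one time step.} Expanding $|Y_n|_*^2$ gives
\begin{equation}\label{eq:id}
|e^{n+1}|_A^2+|f_n|_*^2=|Y_n|_*^2+2(f_n,e^{n+1})_{-1}.
\end{equation}
For $n\ge1$, Theorem~\ref{thm:coer} and \eqref{eq:H2} yield
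\begin{equation}\label{eq:Y}
\E_n|Y_n|_*^2\le|e^n|_A^2-c_0\tau\cN(e^n)+C_0\tau\|e^n\|_{-1}^2+\E_n\|r_n\|_{-1}^2+2\eta Z_n+2a_n .
\end{equation}
For $n=0$ we use \eqref{eq:G} instead, which gives $\E|Y_0|_*^2\le C\cR$. Thus $|e^0|_A$ never appears, and this is why no CFL condition is needed.

\step{Step 2: summation.} We have $A(e^{n+1}-e^n)=h\Delta e^n-\Xi_n+r_n+f_n$ and $|h\Delta e^n|_*^2\le h\|e^n\|_0^2$. By \eqref{eq:G} and \eqref{eq:N}, for $n\ge1$,
\[
\kappa^{-2\alpha}\E\|e^{n+1}-e^n\|_{-1}^2\le C\,\E\bigl[\tau\cN(e^n)+|r_n|_*^2+|f_n|_*^2\bigr].
\]
Also $\|e^1-e^0\|_{-1}\le\|e^0\|_{-1}+|Y_0|_*+|f_0|_*$, and $\tau\cN(e^l)\le C|e^l|_A^2$ for every $l$. Summing \eqref{eq:id} over $n<l$ and using \eqref{eq:H1} and \eqref{eq:Y}, we therefore get
\[
\E|e^l|_A^2+\sum_{n=1}^l\E Z_n\le C\cR+C\eta\sum_{n=1}^l\E Z_n+C(1+L)\tau\sum_{n=1}^l\E\|e^n\|_{-1}^2,
\]
with $C=C(\alpha)$. For small $\eta$ and $\tau$, Gronwall's lemma bounds the left side by $C_L\cR$.

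\step{Step 3: the maximum.} Let $X=\max_n\|e^n\|_{-1}$ and $m_n=|Y_n|_*^2-\E_n|Y_n|_*^2$. Summing \eqref{eq:id} pathwise and using Step 2 and Davis' inequality,
\[
\E X^2\le C_L\cR+C\,\E\Bigl(\sum_{n\ge1}m_n^2\Bigr)^{1/2}.
\]
Here $|m_n|\le2y_n+2X|r_n|_*+2|r_n|_*^2+2\E_n|r_n|_*^2$, with $y_n=|(e^n,\Xi_n)_*|+|\Xi_n|_*^2+\E_n|\Xi_n|_*^2$. Lemma~\ref{lem:mart}, applied to $w_0$ and $w_{h^{-1/2}}$, gives $\E_n(e^n,\Xi_n)_*^2\le C\tau\|e^n\|_{-1}^2\cN(e^n)$. Since $\Xi_n$ is conditionally Gaussian, \eqref{eq:G} and the Cauchy--Schwarz inequality give
\[
\E_n|\Xi_n|_*^4\le C\Bigl(\sum_\nn\min(\tau,|\nn|^{-2})|\hat e^n_\nn|^2\Bigr)^2\le C\tau\|e^n\|_{-1}^2\cN(e^n).
\]
Now use $\E(\sum y_n^2)^{1/2}\le2\E(\sum\E_ny_n^2)^{1/2}$; see \cite{Bu} for this and for Davis' inequality. We obtain $\E X^2\le C_L\cR+C_L(\cR\,\E X^2)^{1/2}$, which proves the claim.
\end{proof}

\begin{theorem}[Uniform $H^{-1}$ estimate]\label{thm:energy}
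For $\omega_0\in H^{-1}$ and admissible parameters with $\lambda$ large,
\[
\E\max_n\|\omega^n\|_{-1}^2+\E\int_0^T\Bigl(\|\ow\|_{-\alpha}^2+\kappa^{-2\alpha}\|\ow\|_0^2+\kappa^2\|\ow-\uw\|_{-1}^2\Bigr)\dd t\le C\|\omega_0\|_{-1}^2 .
\]
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:stab} with $e^n=\omega^n$, $r_n=0$ and $f_n=-\tau\PN(\uu^{n+1}\cdot\nabla\omega^n)$. The left side of \eqref{eq:H1} vanishes by \eqref{eq:cancel}. Then use \eqref{eq:N}.
\end{proof}

For $L^2$ data, the enstrophy replaces coercivity.

\begin{proposition}[Enstrophy estimate]\label{prop:ens}
Let $\omega_0\in L^2$. Along any sequence of parameters with $\tau\to0$, admissible or not, $\max_n\|\omega^n\|_0$ and $\sum_n\|\omega^{n+1}-\omega^n\|_{-1}^2$ are bounded in probability.
\end{proposition}

\begin{proof}
Put $\delta_n=\omega^{n+1}-\omega^n$, $\Xi_n=\Xi_n(\omega^n)$ and $f_n=-\tau\PN(\uu^{n+1}\cdot\nabla\omega^n)$.

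\step{Step 1: increments.} We have
\[
A\delta_n+\tau\PN(\cU\delta_n\cdot\nabla\omega^n)=h\Delta\omega^n-\Xi_n-\tau\PN B(\omega^n).
\]
Test with $(-\Delta)^{-1}\delta_n$, and use \eqref{eq:cancel} and $|B(f)|_*\le h^{-1/2}\|B(f)\|_{-2}\le Ch^{-1/2}\|f\|_0^2$. This gives
\begin{equation}\label{eq:incr}
\E_n|\delta_n|_A^2\le C\tau(1+\|\omega^n\|_0^4).
\end{equation}
Moreover $\|\cU\delta_n\|_{L^4}^2\le C\|\delta_n\|_{-1}\|\delta_n\|_0\le C\tau^{-1/2}|\delta_n|_A^2$.

\step{Step 2: one time step.} Let $U_n=\|A\omega^n\|_0^2=\|\omega^n\|_0^2+2h\|\omega^n\|_1^2+h^2\|\omega^n\|_2^2$. Both $\Xi_n$ and $f_n$ are $L^2$-orthogonal to $\omega^n$, so
\begin{equation}\label{eq:U}
U_{n+1}=\|\omega^n\|_0^2+\|\Xi_n-f_n\|_0^2,\qquad\E_n\|\Xi_n\|_0^2\le2h\|\omega^n\|_1^2 .
\end{equation}
Also $\E_n\langle\Xi_n,f_n\rangle=-\tau\E_n\langle\Xi_n,\cU\delta_n\cdot\nabla\omega^n\rangle$. Put $x=\tau\|\omega^n\|_2$. On $\{U_n\le R\}$, Step 1, the embedding $H^{1/2}\subset L^4$ and interpolation give
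\begin{align*}
\E_nU_{n+1}-U_n&\le-cx^2+C_R\bigl(\tau^2\|\omega^n\|_{3/2}^2+\tau^{7/4}\|\omega^n\|_1\|\omega^n\|_{3/2}\bigr)\\
&\le-cx^2+C_R\tau^{1/2}(x^{3/2}+x^{5/4})\le C_R\tau^{4/3}.
\end{align*}
By optional stopping, $\mathbb P(U_2\le R_1,\ \max_{n\ge2}U_n>R)\le(R_1+C_R\tau^{1/3})/R$.

\step{Step 3: the first two steps.} Let $n\in\{0,1\}$. By \eqref{eq:incr} and \eqref{eq:Qbounds}, the quantities $\|\omega^{n+1}\|_0$, $\tau^{-1/2}\|\delta_n\|_{-1}$ and $\tau^{-1/2}\|\Xi_n\|_{-1}$ are bounded in probability. The scheme gives
\[
h\|\omega^{n+1}\|_1\le\|\delta_n\|_{-1}+\|\Xi_n\|_{-1}+\tau\|\uu^{n+1}\|_{L^\infty}\|\omega^n\|_0 .
\]
Agmon's inequality $\|\cU f\|_{L^\infty}^2\le C\|f\|_{-1}\|f\|_1$ then shows that $\tau^{1/2}\|\omega^{n+1}\|_1$ and $\tau^{1/4}\|\uu^{n+1}\|_{L^\infty}$ are bounded in probability. By \eqref{eq:U}, so is $U_2$.

With Step 2 this proves the first assertion. The second follows by summing \eqref{eq:incr} up to the first $n$ with $\|\omega^n\|_0>R$.
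\end{proof}

\section{Convergence of the fully discrete scheme to a weak martingale solution}\label{sec:conv}

\begin{definition}[Weak martingale solution]
A weak martingale solution of \eqref{eq:ito} consists of a stochastic basis satisfying the usual conditions, independent Brownian motions $(W_k)$ on it, and an adapted process
\[
\omega\in L^2\bigl(\Omega;L^\infty(0,T;H^{-1})\cap L^2(0,T;H^{-\alpha})\bigr)
\]
with paths in $C([0,T];H^{-5})$. We require $\omega(0)=\omega_0$, and that \eqref{eq:ito} holds against every smooth test function.
\end{definition}

For $\alpha<1/2$ this is the notion used in \cite{CKP}, since then $\langle B(f),\varphi\rangle=-\langle f,\cU f\cdot\nabla\varphi\rangle$ for all $f\in H^{-\alpha}$ by density.

\begin{theorem}[Convergence of the fully discrete scheme]\label{thm:conv}
Let $0<\alpha<1$ and $\omega_0\in H^{-1}$. Let $N_j,K_j\to\infty$, $\tau_j\to0$ and $\nu_j\in[c_{K_j},c_\infty]$. Assume that the parameters are admissible, or that $\omega_0\in L^2$. Then, along a subsequence, there are a weak martingale solution $\widetilde\omega$ and Brownian families $\widetilde W^j$ on a common probability space such that the solutions of \eqref{eq:scheme} driven by $\widetilde W^j$ satisfy, almost surely,
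\[
\ow_j\rightharpoonup\widetilde\omega\ \text{ in }L^2(0,T;H^{-\alpha}),\qquad
\ow_j\to\widetilde\omega\ \text{ in }L^2(0,T;H^{-\beta})\ \text{ for all }\beta>\alpha .
\]
The same holds for $\mathbf 1_{(\tau_j,T]}\uw_j$. The velocities $\cU\ow_j$ and $\cU\uw_j$ converge almost surely to $\cU\widetilde\omega$ in $L^2(0,T;L^2)$.
\end{theorem}

If $\tau_jN_j^2$ is bounded, then $\tau_j\|\omega_j^0\|_{-\alpha}^2\to0$ and the indicator can be dropped. So the convergences stated in \cite{CKP} are included.

\begin{proof}
We omit the index $j$ where possible.

\step{Step 1: the mixed-time defect.} Write $\PN(\cU\ow\cdot\nabla\uw)=\PN B(\ow)-\rho$, where
\begin{equation}\label{eq:rho}
\rho=\PN\bigl(\cU\ow\cdot\nabla(\ow-\uw)\bigr),\qquad\|\rho\|_{-4}\le C\|\ow-\uw\|_{-1}\|\ow\|_0 .
\end{equation}
For admissible parameters, Theorem~\ref{thm:energy} gives
\[
\E\int_0^T\|\rho\|_{-4}\dd t\le C\kappa^{\alpha-1}\|\omega_0\|_{-1}^2\to0 ,
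\]
because $\alpha<1$. For $\omega_0\in L^2$ we use Proposition~\ref{prop:ens} instead. In both cases $\int_0^T\|\rho\|_{-4}\dd t$ and $\int_0^T\|\ow-\uw\|_{-1}^2\dd t$ tend to zero in probability, and
\[
m_j:=\max_n\|\omega^n\|_{-1}+\|\ow\|_{L^2(0,T;H^{-\alpha})}
\]
is bounded in probability. In the second case we add $\max_n\|\omega^n\|_0$ to $m_j$.

\step{Step 2: tightness.} Define
\begin{equation}\label{eq:X}
X(t)=\omega^0+\int_0^t\Bigl(\frac\nu2\Delta\ow-\PN B(\ow)\Bigr)\dd s-\sum_{k\in\cI^K}\int_0^t\PN(\sg_k\cdot\nabla\uw)\dd W_k .
\end{equation}
Then $\omega^n=X(t_n)+\int_0^{t_n}\rho\dd s$. By \eqref{eq:B}, the drift is bounded in $H^{-4}$ by $C(1+m_j^2)$. By \eqref{eq:Qbounds},
\begin{equation}\label{eq:HS}
\sum_{k\in\cI}\|\sg_k\cdot\nabla f\|_{-2}^2\le C\|f\|_{-1}^2 .
\end{equation}
Stop the martingale when $\|\uw\|_{-1}$ exceeds a large constant, and apply the Burkholder--Davis--Gundy and Kolmogorov inequalities. This shows that $X$ is bounded in probability in $C^{1/4}([0,T];H^{-4})$, hence tight in $C([0,T];H^{-5})$. It also shows that $X-\ow$ and $X-\uw$ tend to zero in probability in $L^2(0,T;H^{-5})$. So $\ow$ and $\uw$ are tight in that space.

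\step{Step 3: Skorokhod representation.} Regard $W$ as a continuous process in a weighted $\ell^2$ space. Apply Skorokhod's theorem to $(X_j,\ow_j,\uw_j,m_j,W)$, which is tight in a Polish space. The first four components are measurable functions of $W$, so their copies are the same functions of the copy $\widetilde W^j$.

The first three components have a common almost sure limit $\widetilde\omega\in C([0,T];H^{-5})$, and $\sup_jm_j<\infty$ almost surely. Weak compactness and interpolation give the stated convergences. Since $X_j(t)$ depends only on $\widetilde W^j|_{[0,t+\tau_j]}$, the limit $\widetilde W$ is a Brownian family for the augmented filtration of $(\widetilde\omega,\widetilde W)$.

\step{Step 4: passage to the limit.} Test \eqref{eq:X} with a trigonometric polynomial. The drift converges by \eqref{eq:B} and $\nu_j\to c_\infty$. By \eqref{eq:HS}, the stochastic integrands converge almost surely in $L^2(0,T;\ell^2)$. Together with $\widetilde W^j\to\widetilde W$, this implies that the stochastic integrals converge in probability in $L^2(0,T)$ \cite[Lemma~2.1]{DGT}. So $\widetilde\omega$ solves \eqref{eq:ito}.

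For admissible parameters, the moment bounds follow from Theorem~\ref{thm:energy} and Fatou's lemma. In the other case $\widetilde\omega$ has paths in $L^\infty(0,T;L^2)$, so It\^o's formula \cite{LR} applies to $\|\widetilde\omega\|_{-1}^2$. The drift is $-\sum\ell_0(\nn)|\widehat{\widetilde\omega}_\nn|^2$. The moment bounds then follow from \eqref{eq:ell} and Lemma~\ref{lem:mart}, by localization and the Burkholder--Davis--Gundy and Gronwall inequalities.
\end{proof}

\section{Strong convergence and error estimate}\label{sec:rate}

From now on $p=1/(1-\alpha)$ and $\omega_0\in L^p$, and constants may also depend on $\omega_0$. We let $\omega$ be any solution of \eqref{eq:ito} such that, almost surely,
\begin{equation}\label{eq:class}
\|(|\omega(t)|-R)_+\|_{L^p}\le\|(|\omega_0|-R)_+\|_{L^p}\qquad\text{for all }t\le T,\ R\ge0 .
\end{equation}
By Proposition~\ref{prop:exist}, there is such a solution adapted to the filtration of $W$. Put
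\[
\varepsilon(\mu)^2=\|\omega_0\|_{w_\mu}^2=\sum_\nn\frac{|\hat\omega_0(\nn)|^2}{\mu^2+|\nn|^2}.
\]

\subsection{Regularity and consistency}

\begin{lemma}[Balance at frequency $\mu$]\label{lem:exact}
For large $\mu$, uniformly in $t\le T$,
\begin{gather}
\|\omega_0\|_{w_\mu}^2-\E\|\omega(t)\|_{w_\mu}^2\asymp\E\int_0^t\cD_\mu(\omega)\dd s,\label{eq:balance}\\
\E\sup_{t\le T}\|\omega(t)\|_{w_\mu}^2+\E\int_0^T\cD_\mu(\omega)\dd s\le C\varepsilon(\mu)^2 .\label{eq:reg}
\end{gather}
\end{lemma}

\begin{proof}
Let $\phi_\mu=(\mu^2-\Delta)^{-1}\omega$ and $\mathcal T_\mu=\int\nabla\uu:\nabla\phi_\mu\otimes\nabla\phi_\mu$. We have $\|\phi_\mu\|_{2-\alpha}^2\le\cD_\mu(\omega)$ and $\|\phi_\mu\|_1^2\le\mu^{2\alpha-2}\cD_\mu(\omega)$. So Lemma~\ref{lem:nonlin} gives
\begin{equation}\label{eq:Tmu}
|\mathcal T_\mu|\le o(1)\,\cD_\mu(\omega)\qquad\text{as }\mu\to\infty,
\end{equation}
with a deterministic factor $o(1)$. We claim that
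\begin{equation}\label{eq:itomu}
\|\omega(t)\|_{w_\mu}^2+\int_0^t\bigl(\|\omega\|_{\ell_\mu}^2-2\mathcal T_\mu\bigr)\dd s=\|\omega_0\|_{w_\mu}^2+M_\mu(t).
\end{equation}
Here $M_\mu$ is the martingale with integrands $2\int\nabla\sg_k:\nabla\phi_\mu\otimes\nabla\phi_\mu$. By Lemma~\ref{lem:mart}, $\mathrm d\langle M_\mu\rangle\le C\|\omega\|_{w_\mu}^2\cD_\mu(\omega)\dd t$.

For $\mu'>\mu$ the weight $w_\mu-w_{\mu'}$ defines an equivalent norm on $H^{-2}$. The drift of \eqref{eq:ito} is square integrable in $H^{-3}$, and \eqref{eq:HS} holds. So It\^o's formula applies to this norm. It gives the difference of the identities \eqref{eq:itomu} for $\mu$ and $\mu'$; for the nonlinear term, extend \eqref{eq:sym} to $L^p\cap H^{-\alpha}$ by mollification. As $\mu'\to\infty$, dominated convergence gives $\E\int_0^T\cD_{\mu'}(\omega)\dd s\to0$, so all terms with index $\mu'$ vanish in the limit. This proves \eqref{eq:itomu}.

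Now \eqref{eq:ell} and \eqref{eq:Tmu} give \eqref{eq:balance}, and the Burkholder--Davis--Gundy inequality gives \eqref{eq:reg}.
\end{proof}

Fix a smooth radial $\chi:\R^2\to[0,1]$, equal to $1$ for $|\yy|\le1/8$ and to $0$ for $|\yy|\ge1/4$. Let $\Pi$ be the Fourier multiplier $\chi_\nn=\chi(\nn/\lambda)$. We compare the scheme with $\theta=\Pi\omega$, whose velocity is $\vv=\cU\theta$. Both $\theta$ and $B(\theta)$ belong to $\VN$, and
\[
\mathrm d\theta=b\dd t-\sum_{k\in\cI}\gamma_k\dd W_k,\qquad
b=\frac{c_\infty}2\Delta\theta-\Pi B(\omega),\qquad\gamma_k=\Pi(\sg_k\cdot\nabla\omega).
\]
Put $\zeta_k=\gamma_k-\mathbf 1_{\{k\in\cI^K\}}\PN(\sg_k\cdot\nabla\theta)$ and $\cD=\cD_\lambda(\omega)$.

\begin{lemma}[Consistency]\label{lem:cons}
At almost every time, and for all $f\in\VN$,
\begin{gather}
\|\omega-\theta\|_{-\alpha}^2+\tau\|\theta\|_1^2+\tau\sum_k\|\gamma_k\|_0^2\le C\cD,\label{eq:c1}\\
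\|\Pi B(\omega)-B(\theta)\|_{\alpha-2}^2+\tau^2\|b\|_\alpha^2\le C\cD,\label{eq:c2}\\
\sum_k\|\zeta_k\|_{-1}^2\le C\cD,\qquad
\Bigl|\sum_{k\in\cI^K}\bigl(\PN(\sg_k\cdot\nabla f),\zeta_k\bigr)_*\Bigr|\le C\|f\|_{-\alpha}\cD^{1/2}.\label{eq:c3}
\end{gather}
\end{lemma}

\begin{proof}
We use $\tau\lambda^{2+2\alpha}\le1$ and $d_\lambda(\nn)\asymp\min(\lambda^{-2-2\alpha}|\nn|^2,|\nn|^{-2\alpha})$.

\step{Step 1: proof of \eqref{eq:c1}.} The first two terms are immediate. For the third, \eqref{eq:Gamma} gives $Q(\chi_\cdot^2)(\nn)\le c_\infty|\nn|^2$. If $|\nn|\ge\lambda/2$, only $|\mm|\ge|\nn|/2$ contributes, and so $Q(\chi_\cdot^2)(\nn)\le C\lambda^2|\nn|^{-2\alpha}$. Hence $Q(\chi_\cdot^2)\le C\lambda^{2+2\alpha}d_\lambda$, and \eqref{eq:Q} applies.

\step{Step 2: proof of \eqref{eq:c2}.} The operator $\Pi$ is convolution with a rescaled Schwartz function $k_\lambda$ of integral one. Write $\delta f=f(\cdot-\yy)-f(\cdot-\yy')$. As in \cite{CET},
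\[
\mathcal C(f,g):=\Pi(f\otimes g)-\Pi f\otimes\Pi g=\frac12\iint k_\lambda(\yy)k_\lambda(\yy')\,\delta f\otimes\delta g\dd\yy\dd\yy' .
\]
Split $\uu=\uu_1+\uu_2$, where $\uu_1$ is obtained with the multiplier $\chi(4\nn/\lambda)$. Then $\mathcal C(\uu_1,\uu_1)=0$, so $\mathcal C(\uu,\uu)=\mathcal C(\uu_2,\uu)+\mathcal C(\uu_1,\uu_2)$. We have $\|\uu_2\|_{L^{2/\alpha}}\le C\|\uu_2\|_{1-\alpha}\le C\cD^{1/2}$. The Gagliardo--Nirenberg inequality gives
\[
\|\delta\uu\|_{L^{2p}}\le C\|\delta\uu\|_{L^p}^{\alpha}\|\nabla\uu\|_{L^p}^{1-\alpha}\le C|\yy-\yy'|^\alpha,
\]
and the same bound holds for $\uu_1$. Since $\frac\alpha2+\frac1{2p}=\frac12$, we get $\|\mathcal C(\uu,\uu)\|_{L^2}\le C\lambda^{-\alpha}\cD^{1/2}$. Now $\Pi B(\omega)-B(\theta)=\operatorname{curl}\operatorname{div}\mathcal C(\uu,\uu)$ has frequencies at most $\lambda$, which proves the first bound.

For the second, $\|\vv\|_{L^\infty}\le C\lambda\|\uu\|_{L^2}\le C\lambda$. Therefore
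\[
\|b\|_\alpha\le C\lambda^{1+\alpha}\|\theta\|_1+C\lambda^2\cD^{1/2}\le C\lambda^{2+2\alpha}\cD^{1/2}.
\]

\step{Step 3: proof of \eqref{eq:c3}.} Put
\[
\Theta(\nn,\mm)=\chi_{\nn+\mm}-\mathbf 1_{\{\mm\in\cM_K,\ |\nn+\mm|_\infty\le N\}}\chi_\nn .
\]
The computation leading to \eqref{eq:Q} shows that the two sums in \eqref{eq:c3} equal $\|\omega\|_{I_1}^2$ and $(f,\omega)_{I_2}$, where
\[
I_1(\nn)=\sum_{\mm\in\Z^2_0}\Gamma\,w_0(\nn+\mm)\,\Theta^2,\qquad
I_2(\nn)=\sum_{\mm\in\cM_K}\Gamma\,w_*(\nn+\mm)\,\Theta .
\]
It suffices to show that $I_1+|I_2|\le Cd_\lambda$. There are three cases.

If $|\nn|\le\lambda/32$, then $\Theta\ne0$ forces $|\mm|\ge\lambda/16$, and so $|\nn+\mm|\ge\lambda/32$. Both sums are $O(|\nn|^2\lambda^{-2-2\alpha})$.

If $|\nn|\ge\lambda/2$, then $\Theta\ne0$ forces $|\mm|\ge|\nn|/2$. By \eqref{eq:Gamma} both sums are $O(|\nn|^{-2\alpha})$.

Otherwise $|\nn|\asymp\lambda$, and the terms with $|\mm|>\lambda/64$ contribute $O(\lambda^{-2\alpha})$. For $|\mm|\le\lambda/64$ we have $\Theta=\chi_{\nn+\mm}-\chi_\nn=O(|\mm|/\lambda)$. On this disc the function $F(\mm)=w_*(\nn+\mm)\Theta$ has second derivatives $O(\lambda^{-4})$, uniformly in $h$, and $F(0)=0$. So $F(\mm)+F(-\mm)=O(|\mm|^2\lambda^{-4})$. The remaining terms of both sums are thus bounded by $C\lambda^{-2}\sum_{|\mm|\le\lambda}q(\mm)|\mm|^2\le C\lambda^{-2\alpha}$.
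\end{proof}

\subsection{The error estimate}

We allow the scheme to start from a perturbed datum. Recall $\Err$ from \eqref{eq:Err}.

\begin{theorem}[Strong error estimate]\label{thm:rate}
Let $0<\alpha<1$ and $\omega_0\in L^{1/(1-\alpha)}$, and let $\omega$ be a solution satisfying \eqref{eq:class}. There are $C,\lambda_0$, depending only on $\alpha,T,\omega_0$, with the following property. For all admissible parameters with $\lambda\ge\lambda_0$ and all $\omega_0'\in H^{-1}$, the scheme started from $\PN\omega_0'$ satisfies $\Err\le C\mathcal E$, where
\[
\mathcal E:=\|\omega_0'-\omega_0\|_{-1}+\varepsilon(\lambda)+(c_\infty-\nu)\Bigl(\sum_{1\le2^i\le\lambda}2^{4\alpha i}\varepsilon(2^i)^2\Bigr)^{1/2}.
\]
If $\omega_0'=\omega_0$, then $\mathcal E\to0$ as $\lambda\to\infty$. If moreover $\omega_0\in L^2$, then
\begin{equation}\label{eq:rate}
\mathcal E\le C\bigl(N^{-1}+K^{-1}+\tau^{1/(2+2\alpha)}+(c_\infty-\nu)\bigr),
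\end{equation}
except that for $\alpha=1/2$ the last term is multiplied by $\sqrt{\log\lambda}$.
\end{theorem}

\begin{proof}
Put $\theta^n=\theta(t_n)$, $\vv^n=\cU\theta^n$ and $e^n=\omega^n-\theta^n$. Integrals without limits are over $(t_n,t_{n+1})$, and $D_n=\int\cD\dd s$. By \eqref{eq:c1} and \eqref{eq:c2}, for $s,s'\in[t_n,t_{n+1}]$,
\begin{equation}\label{eq:time}
\E\|\theta(s)-\theta(s')\|_0^2\le\frac C\tau\E D_n,\qquad
\|\E_n\theta(s)-\theta^n\|_\alpha^2\le\frac C\tau\E_nD_n .
\end{equation}

\step{Step 1: the error equation.} Using $\tau\theta^{n+1}=\int\theta\dd s+\int(s-t_n)\dd\theta$, we find that $e^n$ solves \eqref{eq:abstract} with
\begin{align*}
r_n&=\sum_{k\in\cI}\int\Bigl(\zeta_k+\mathbf 1_{\{k\in\cI^K\}}\PN\bigl(\sg_k\cdot\nabla(\theta-\theta^n)\bigr)-\frac\nu2(s-t_n)\Delta\gamma_k\Bigr)\dd W_k,\\
f_n&=-\tau\PN\bigl(\cU e^{n+1}\cdot\nabla\omega^n+\vv^{n+1}\cdot\nabla e^n\bigr)+\int F\dd s,\\
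F&=\bigl(\Pi B(\omega)-B(\theta)\bigr)+\bigl(\vv\cdot\nabla\theta-\vv^{n+1}\cdot\nabla\theta^n\bigr)+\frac\nu2(s-t_n)\Delta b-\frac{c_\infty-\nu}2\Delta\theta .
\end{align*}
Fix $\eta=\eta_0(\alpha)$. We verify the hypotheses of Proposition~\ref{prop:stab}.

\step{Step 2: the martingale residual.} By \eqref{eq:c1},
\begin{equation}\label{eq:lap}
\sum_k\|\tau\Delta\gamma_k\|_{-1}^2\le C\tau\lambda^2\cD\le C\kappa^{-2\alpha}\cD .
\end{equation}
Together with \eqref{eq:c3}, \eqref{eq:Qbounds} and \eqref{eq:time}, this gives $\E\|r_n\|_{-1}^2\le C\E D_n$.

By It\^o's isometry, $\E_n(\Xi_n(e^n),r_n)_*$ is a sum of three terms, one for each part of $r_n$. By \eqref{eq:c3}, the first is at most $C\|e^n\|_{-\alpha}(\tau\E_nD_n)^{1/2}$ in modulus. The second equals $\int(e^n,\E_n\theta(s)-\theta^n)_G\dd s$. Since $G\le C$, it obeys the same bound by \eqref{eq:time}. By \eqref{eq:lap}, the third is at most $C\kappa^{-\alpha}\|e^n\|_0(\tau\E_nD_n)^{1/2}$. In view of \eqref{eq:N}, for $n\ge1$,
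\[
|\E_n(\Xi_n(e^n),r_n)_*|\le\eta Z_n+C\E_nD_n .
\]

\step{Step 3: the drift residual.} The second bracket in $F$ is the divergence of $(\vv-\vv^{n+1})\theta+\vv^{n+1}(\theta-\theta^n)$. Since $L^{2/(2-\alpha)}\subset H^{\alpha-1}$, its $H^{\alpha-2}$ norm is at most
\[
C\|\vv-\vv^{n+1}\|_{L^{2/\alpha}}\|\theta\|_{L^p}+C\|\vv^{n+1}\|_{L^{2p}}\|\theta-\theta^n\|_0
\le C\|\theta-\theta^{n+1}\|_0+C\|\theta-\theta^n\|_0 .
\]
Hence \eqref{eq:c2} and \eqref{eq:time} give
\[
\E\int\|F\|_{\alpha-2}^2\dd s\le C\E D_n+C(c_\infty-\nu)^2\,\E\int\|\theta\|_\alpha^2\dd s .
\]
Moreover $(\int F\dd s,e^{n+1})_{-1}\le\frac\eta3Z_{n+1}+C\int\|F\|_{\alpha-2}^2\dd s$.

\step{Step 4: the convection terms.} Let $\psi=(-\Delta)^{-1}e^{n+1}$. The term $\cU e^{n+1}\cdot\nabla\omega^n$ drops out by \eqref{eq:cancel}. By \eqref{eq:sym},
\[
-\tau\langle\vv^{n+1}\cdot\nabla e^n,\psi\rangle=\tau\int_{\T^2}\nabla\vv^{n+1}:\nabla\psi\otimes\nabla\psi-\tau\langle e^{n+1}-e^n,\vv^{n+1}\cdot\nabla\psi\rangle .
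\]
Lemma~\ref{lem:nonlin} bounds the first term by $\frac\eta3Z_{n+1}+L\tau\|e^{n+1}\|_{-1}^2$. For the second, take $r=4/(2-\alpha)>2$. Bernstein's inequality gives $\|\vv^{n+1}\|_{W^{1,r}}\le C\lambda^\beta$ with $\beta=(1-\frac32\alpha)_+<1-\alpha$. Multiplication by a $W^{1,r}$ function is bounded on $H^1$. So, by \eqref{eq:N}, the second term is at most
\[
C\tau\kappa^\beta\|e^{n+1}-e^n\|_{-1}\|e^{n+1}\|_0\le C\tau^{1/2}\kappa^{\beta+2\alpha}Z_{n+1}=C\kappa^{\beta+\alpha-1}Z_{n+1}\le\frac\eta3Z_{n+1}
\]
for large $\lambda$. Thus \eqref{eq:H1} and \eqref{eq:H2} hold with $a_n=C\E_nD_n+C\int\|F\|_{\alpha-2}^2\dd s$.

\step{Step 5: conclusion.} We have $\|e^0\|_{-1}\le\|\omega_0'-\omega_0\|_{-1}+C\varepsilon(\lambda)$, and $\sum_n\E D_n\le C\varepsilon(\lambda)^2$ by \eqref{eq:reg}. On the shell $2^i\le|\nn|<2^{i+1}$ we have $|\nn|^{2\alpha}\le C2^{4\alpha i}d_{2^i}(\nn)$. After enlarging its constant, \eqref{eq:reg} holds for all $\mu\ge1$. Hence
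\[
\E\int_0^T\|\theta\|_\alpha^2\dd s\le C\sum_{1\le2^i\le\lambda}2^{4\alpha i}\varepsilon(2^i)^2 .
\]
Proposition~\ref{prop:stab} now yields
\begin{equation}\label{eq:ebound}
\E\max_n\|e^n\|_{-1}^2+\sum_{n=1}^J\tau\,\E\cN(e^n)\le C\mathcal E^2 .
\end{equation}
Finally, $\|\omega-\theta\|_{-1}\le C\|\omega\|_{w_\lambda}$, and $\omega-\ow=(\omega-\theta)+(\theta-\theta^{n+1})-e^{n+1}$ on $(t_n,t_{n+1}]$. So \eqref{eq:reg}, \eqref{eq:c1} and \eqref{eq:time} give $\Err\le C\mathcal E$.

The last two assertions follow from $c_\infty-\nu\le C\lambda^{-2\alpha}$ and $\varepsilon(\mu)\to0$, and from $\varepsilon(\mu)\le\|\omega_0\|_0/\mu$ when $\omega_0\in L^2$.
\end{proof}

In particular, the solution satisfying \eqref{eq:class} is pathwise unique, since it is the limit of the scheme.

\begin{corollary}[Generic $H^{-1}$ data]\label{cor:generic}
There is a dense $G_\delta$ subset of $H^{-1}$, containing $L^p$, with the following property. For each datum in it, $\ow$ converges in $L^2(\Omega\times(0,T);H^{-\alpha})$ as $\lambda\to\infty$ through all admissible parameters. The limit solves \eqref{eq:ito} and is adapted to the filtration of $W$.
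\end{corollary}

\begin{proof}
Let $C(\omega_0)$ be the constant of Theorem~\ref{thm:rate}, and take the set
\[
\bigcap_{l\ge1}\ \bigcup_{\omega_0\in L^p}\bigl\{\omega_0'\in H^{-1}:\ C(\omega_0)\|\omega_0'-\omega_0\|_{-1}<1/l\bigr\}.
\]
For $\omega_0'$ in this set and each $l$, the approximations eventually lie within $2/l$ of one fixed process. So they form a Cauchy family. The limit is adapted because $\ow-\uw\to0$. It solves \eqref{eq:ito} by Steps 1, 2 and 4 of the proof of Theorem~\ref{thm:conv}.
\end{proof}

\section{Sharpness of the error estimate}\label{sec:sharp}

Let $\omega_0\in L^\infty$ be nonzero. Then $\|\omega(t)\|_{L^\infty}\le\|\omega_0\|_{L^\infty}$ by \eqref{eq:class}. We write $f_{>\Lambda}$ for the part of $f$ with frequencies $|\nn|>\Lambda$, and $\|\cdot\|_{\mathcal H}$ for the norm of $L^2(\Omega\times(0,T);H^{-\alpha})$.

\begin{lemma}[Lower bound on the spectrum]\label{lem:tail}
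For all large $\Lambda$ we have $\|\omega_{>\Lambda}\|_{\mathcal H}\ge c/\Lambda$.
\end{lemma}

\begin{proof}
Put
\[
\Phi_t(\mu)=\mu^2\,\E\int_0^t\cD_\mu(\omega)\dd s,\quad
y_\mu(t)=\E\sum_\nn\frac{|\nn|^2|\hat\omega_\nn(t)|^2}{\mu^2+|\nn|^2},\quad
a(t)=\|\omega_0\|_0^2-\E\|\omega(t)\|_0^2 .
\]
By Lemma~\ref{lem:exact}, for large $\mu$,
\[
\Phi_t(\mu)\le C,\qquad\Phi_t(\mu)\asymp a(t)+y_\mu(t)-y_\mu(0).
\]
Also $y_\mu(t)\to0$ as $\mu\to\infty$, for each $t$.

Suppose that $\liminf_{\mu\to\infty}\Phi_T(\mu)=0$. Then $a\le0$ on $[0,T]$, and so $\Phi_t(\mu)\le Cy_\mu(t)$. Since $|\nn|^2w_\mu(\nn)\le C\sum_{i\ge0}(2^i\mu)^{2\alpha}d_{2^i\mu}(\nn)$, we get for $s<t\le T$
\[
(t-s)\Phi_s(\mu)\le C\int_s^ty_\mu\le C\sum_{i\ge0}(2^i\mu)^{2\alpha-2}\Phi_t(2^i\mu).
\]
Each use of this inequality gains a factor $\mu^{2\alpha-2}$. Finitely many uses, at decreasing times in $[T/2,T]$, give $\Phi_{T/2}(\mu)=o(\mu^{-2\alpha})$. However, $\Phi_{T/2}(\mu)\ge c\mu^{-2\alpha}\E\int_0^{T/2}\|\omega\|_{-1}^2\dd s$, and this expectation is positive because $\omega_0\neq0$. This contradiction shows that $\Phi_T(\mu)\ge c$ for large $\mu$.

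Now let $\mu=L\Lambda$ with $L\ge1$. For $|\nn|\le\Lambda$ we have $\mu^2d_\mu(\nn)\le4L^{-2\alpha}\Lambda^2d_\Lambda(\nn)$. Thus
\[
c\le\Phi_T(\mu)\le4L^{-2\alpha}\Phi_T(\Lambda)+L^2\Lambda^2\|\omega_{>\Lambda}\|_{\mathcal H}^2 .
\]
It remains to fix $L$ large.
\end{proof}

\begin{theorem}[Exact order of convergence]\label{thm:sharp}
Let $\omega_0\in L^\infty$ be nonzero, and start the scheme from $\PN\omega_0$. Assume that $\alpha\ne1/2$ or $\nu=c_\infty$. Then, for all admissible parameters with $\lambda$ large,
\[
\Err\asymp N^{-1}+K^{-1}+\tau^{1/(2+2\alpha)}+(c_\infty-\nu).
\]
\end{theorem}

\begin{proof}
The upper bound is \eqref{eq:rate}, that is, $\Err\le C\mathcal E\le C(\lambda^{-1}+c_\infty-\nu)$.

\step{Step 1: the It\^o correction.} Choose an eigenfunction $\varphi$ of $\Delta$ with $\langle\omega_0,\varphi\rangle>0$. By continuity, $\E\langle\omega(s),\varphi\rangle\ge c$ on some interval $[0,t_*]$. Take a grid point $t_l\in[t_*/2,t_*]$. With $\rho$ from \eqref{eq:rho},
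\[
\E\langle\omega(t_l)-\omega^l,\varphi\rangle
=\E\int_0^{t_l}\Bigl\langle B(\ow)-B(\omega)-\rho+\frac\nu2\Delta(\omega-\ow)+\frac{c_\infty-\nu}2\Delta\omega,\varphi\Bigr\rangle\dd s .
\]
By \eqref{eq:B} and Theorem~\ref{thm:energy}, it follows that $c_\infty-\nu\le C\,\Err+C\E\int_0^T\|\rho\|_{-4}\dd s$. By \eqref{eq:ebound} and \eqref{eq:N}, $\E\int_0^T\|\ow\|_0^2\dd s\le C(1+\kappa^{2\alpha}\mathcal E^2)$. So \eqref{eq:rho} and Theorem~\ref{thm:energy} give
\[
\E\int_0^T\|\rho\|_{-4}\dd s\le C\kappa^{-1}+C\kappa^{\alpha-1}\mathcal E .
\]
For large $\lambda$ we conclude that $c_\infty-\nu\le C_1(\Err+\lambda^{-1})$.

If $c_\infty-\nu\ge2C_1/\lambda$, the theorem follows. Otherwise $\mathcal E\le C/\lambda$, and it remains to show that $\Err\ge c/\lambda$. We treat the three possible values of $\lambda$ in turn.

\step{Step 2: $\lambda=N$.} Here $\ow_{>2N}=0$, so Lemma~\ref{lem:tail} gives $\Err\ge c/N$.

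\step{Step 3: $\lambda=\kappa$.} Let $\Lambda=L\kappa$ with $L\ge1$ fixed, so that $\tau\Lambda^2\le1$ for large $\kappa$. Since $\omega^n_{>\Lambda}=e^n_{>\Lambda}$, the bound \eqref{eq:ebound} gives
\[
\|\ow_{>\Lambda}\|_{\mathcal H}^2\le\frac{C\kappa^{-2}}{\tau\Lambda^{2+2\alpha}}=CL^{-2\alpha}\Lambda^{-2}.
\]
For large $L$, Lemma~\ref{lem:tail} yields $\Err\ge c/\kappa$.

\step{Step 4: $\lambda=K$.} We may assume $\Err\le1/K$. Let $\E^K$ be the conditional expectation given $(W_k)_{k\in\cI^K}$, and put $\xi=\E^K\omega$. Since $\E^K\ow=\ow$, we have $\Err\ge\|\omega-\xi\|_{\mathcal H}$. Applying $\E^K$ to \eqref{eq:ito} gives
\[
\mathrm d\xi=\Bigl(\frac{c_\infty}2\Delta\xi-\operatorname{div}\E^K[\uu\omega]\Bigr)\dd t-\sum_{k\in\cI^K}\sg_k\cdot\nabla\xi\dd W_k .
\]
This linear equation is strictly parabolic because $c_K<c_\infty$, and $\E^K[\uu\omega]$ is bounded. So it has a solution in $L^2(\Omega\times(0,T);H^1)$ \cite{LR}. That solution equals $\xi$, because It\^o's formula in $H^{-1}$ and \eqref{eq:ell} give uniqueness in $L^2(\Omega\times(0,T);L^2)$.

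As $\cU\ow$ is divergence-free, $\langle\E^K[\uu\omega],\nabla\xi\rangle=\langle\E^K[(\uu-\cU\ow)\omega],\nabla\xi\rangle$. The $L^2$ balance for $\xi$ and Young's inequality therefore give
\[
(c_\infty-c_K)\,\E\int_0^T\|\xi\|_1^2\dd t\le2\|\omega_0\|_0^2+\frac{C\,\Err^2}{c_\infty-c_K}\le C .
\]
With $\Lambda=LK$ it follows that $\|\xi_{>\Lambda}\|_{\mathcal H}^2\le CK^{2\alpha}\Lambda^{-2-2\alpha}=CL^{-2\alpha}\Lambda^{-2}$. For large $L$, Lemma~\ref{lem:tail} yields $\Err\ge c/K$.
\end{proof}

\begin{remark}[Optimality among all methods]
Steps 2 and 4 do not use the form of the scheme. No approximation with values in $\VN$ has error $o(N^{-1})$ in $\mathcal H$. No approximation that uses only the Brownian motions indexed by $\cI^K$ has error $o(K^{-1})$. The choice $\nu=c_\infty$ attains both orders.
\end{remark}

\appendix
\section{Technical results}

The first lemma extends the estimate for $\mu=0$ in \cite{CM,CKP}.

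\begin{lemma}[Martingale coefficients]\label{lem:mart}
For $\mu\ge0$, $f\in H^{-\alpha}$ and $\phi=(\mu^2-\Delta)^{-1}f$,
\[
\sum_{k\in\cI}\Bigl|\int\nabla\sg_k:\nabla\phi\otimes\nabla\phi\Bigr|^2\le C\|f\|_{w_\mu}^2\cD_\mu(f).
\]
For smooth $f$, the left side equals $\sum_k(\sg_k\cdot\nabla f,f)_{w_\mu}^2$.
\end{lemma}

\begin{proof}
Since $q(\mm)|\mm|^2\le|\mm|^{-2\alpha}$, the sum is at most $C\|\nabla\phi\otimes\nabla\phi\|_{-\alpha}^2$. The embeddings $L^{2/(1+\alpha)}\subset H^{-\alpha}$ and $H^{1-\alpha}\subset L^{2/\alpha}$ bound this by $C\|\phi\|_1^2\|\phi\|_{2-\alpha}^2\le C\|f\|_{w_\mu}^2\cD_\mu(f)$. The last statement is \eqref{eq:sym}.
\end{proof}

The next two results adapt arguments of \cite{BG} to the torus. As before, $p=1/(1-\alpha)$ and $\omega_0\in L^p$.

\begin{lemma}[Critical nonlinear estimate]\label{lem:nonlin}
For each $\eta>0$ there is $C_\eta=C_\eta(\alpha,\omega_0)$ such that the following holds. If $\|(|f|-R)_+\|_{L^p}\le\|(|\omega_0|-R)_+\|_{L^p}$ for all $R\ge0$, and $\vv$ is $\cU f$ or $\cU\Pi f$, then
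\[
\Bigl|\int\nabla\vv:\nabla\phi\otimes\nabla\phi\Bigr|\le\eta\|\phi\|_{2-\alpha}^2+C_\eta\|\phi\|_1^2 .
\]
\end{lemma}

\begin{proof}
Split $f=f_1+f_2$ with $|f_1|\le R$ and $|f_2|=(|f|-R)_+$. The operators $\nabla\cU$ and $\nabla\cU\Pi$ are bounded on $L^p$ and $L^{2p}$, uniformly in $\lambda$. So the integral is at most
\[
C\|f_2\|_{L^p}\|\nabla\phi\|_{L^{2/\alpha}}^2+CR\|\nabla\phi\|_{L^{4/(1+\alpha)}}^2
\le C\|f_2\|_{L^p}\|\phi\|_{2-\alpha}^2+CR\|\phi\|_1\|\phi\|_{2-\alpha}.
\]
Choose $R$ large, depending on $\omega_0$ and $\eta$, and apply Young's inequality.
\end{proof}

\begin{proposition}[Strong existence]\label{prop:exist}
Equation \eqref{eq:ito} has a solution that satisfies \eqref{eq:class} and is adapted to the filtration of $W$.
\end{proposition}

\begin{proof}
We use the following result of \cite{BFM}. Suppose that the initial vorticity is bounded, and that the noise consists of finitely many smooth divergence-free fields with $\sum\sg_k\otimes\sg_k$ a constant multiple of the identity. Then \eqref{eq:strat} has a bounded solution adapted to the noise, which is the transport of the datum by a measure-preserving flow.

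Choose $s_i\downarrow0$ such that $f_i=e^{s_i\Delta}\omega_0$ satisfies $\|f_{i+1}-f_i\|_{-1}^2\le4^{-i}$. Then choose $K_i\uparrow\infty$ with $(c_\infty-c_{K_i})(\|f_i\|_0^2+\|f_{i+1}\|_0^2)\le4^{-i}$. Let $\omega_i$ be the solution with datum $f_i$ and noise indexed by $\cI^{K_i}$. It satisfies \eqref{eq:class} by Jensen's inequality, and $\|\omega_i(t)\|_0=\|f_i\|_0$.

Let $\xi=\omega_{i+1}-\omega_i$ and $\psi=(-\Delta)^{-1}\xi$. It\^o's formula, together with \eqref{eq:cancel}, \eqref{eq:sym} and \eqref{eq:Qbounds}, gives
\[
\mathrm d\|\xi\|_{-1}^2\le\Bigl(-\sum_\nn\ell_0(\nn)|\hat\xi_\nn|^2+2\int\nabla\cU\omega_i:\nabla\psi\otimes\nabla\psi+C4^{-i}\Bigr)\dd t+\mathrm dM .
\]
By Lemma~\ref{lem:mart} and \eqref{eq:Qbounds}, $\mathrm d\langle M\rangle\le C\|\xi\|_{-1}^2(\|\xi\|_{-\alpha}^2+4^{-i})\dd t$. Now use \eqref{eq:ell}, Lemma~\ref{lem:nonlin}, and the Gronwall and Burkholder--Davis--Gundy inequalities. We obtain
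\[
\E\sup_{t\le T}\|\xi\|_{-1}^2+\E\int_0^T\|\xi\|_{-\alpha}^2\dd t\le C4^{-i}.
\]
So $\omega_i$ converges in this norm. The limit solves \eqref{eq:ito} by \eqref{eq:B} and \eqref{eq:HS}. It satisfies \eqref{eq:class} by weak lower semicontinuity.
\end{proof}

\end{document}
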